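\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\dv}{\mathbf{d}}

\title{Denominators of simple modules and the denominator conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Grassmannian cluster algebra satisfies the denominator conjecture of Fomin and Zelevinsky if and only if it is of finite type. We also show that the conjecture fails for cluster variables: in the Grassmannians $\Gr(5,l)$, exponentially many cluster variables can have the same denominator in the standard seed. Consequently, in type $\mathbb{A}_n$ with $n\geq 4$, arbitrarily many real prime modules of the Hernandez-Leclerc category $\mathscr{C}^-$ share a denominator. Moreover, we give a combinatorial formula for the denominator of every simple module of type $\mathbb{A}$ whose $q$-character is not affected by truncation. As an application, we answer a question of Duan and Schiffler on square free denominators. The answer is yes in type $\mathbb{A}$ and no in type $\mathbb{B}$.
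\end{abstract}

\maketitle

\section{Introduction}
Let $\mathfrak{g}$ be a simple complex Lie algebra, and let $U_q(\widehat{\mathfrak{g}})$ be its quantum affine algebra, where $q$ is not a root of unity. The finite-dimensional simple modules $L(m)$ are labeled by dominant monomials $m$. Hernandez and Leclerc \cite{HL10,HL16} discovered that their $q$-characters are governed by cluster algebras.

Every cluster monomial is a Laurent polynomial in any chosen cluster. The exponents of its denominator form its \emph{denominator vector}. In this paper we ask what the denominator of a simple module is, and how much of the module it determines.

\subsection{The denominator conjecture}
The following conjecture dates from the beginning of the subject.

\begin{conjecture}[\cite{FZ03}, {\cite[Conjecture 7.6]{FZ07}}]\label{conj}
With respect to any initial cluster, different cluster monomials have different denominator vectors.
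\end{conjecture}

It holds for acyclic initial seeds in the skew-symmetric case \cite{CK06}, and for all seeds in finite type \cite{FG}. Fei \cite{Fei} showed that it is false in general, by exhibiting two cluster monomials with the same denominator vector. Two questions remain. Does the conjecture hold for the cluster algebras of Lie theory? Does it hold for cluster \emph{variables}? To our knowledge, neither has been answered.

\subsection{Category $\mathscr{C}^-$}
By \cite{HL16}, the Grothendieck ring of a large category $\mathscr{C}^-$ of $U_q(\widehat{\mathfrak{g}})$-modules is a cluster algebra $\mathscr{A}$. Its initial cluster consists of Kirillov-Reshetikhin modules, and the expansion of $L(m)$ in this cluster is the truncated $q$-character $\chi_q^-(L(m))$. Cluster variables are real prime simple modules \cite{Q17,KKOP24}. The converse is known for cluster algebras of acyclic type \cite{Sak}. It is open in general, and we do not settle it here.

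Call $L(m)$ \emph{untruncated} if $\chi_q^-(L(m))=\chi_q(L(m))$. Every simple module of $\mathscr{C}^-$ becomes untruncated after a spectral shift. Duan and Schiffler \cite{DS} computed the denominators of the snake modules of Mukhin and Young \cite{MY12} in types $\mathbb{A}$ and $\mathbb{B}$, and found them to be square free. They asked whether every untruncated cluster variable with square free denominator is a prime snake module.

\subsection{Main results}
Our first theorem settles Conjecture \ref{conj} for all Grassmannians.

\begin{theorem}[Theorem \ref{thm classification} and Corollary \ref{cor Lie}]
The cluster algebra $\mathbb{C}[\Gr(k,l)]$ satisfies the denominator conjecture if and only if it is of finite type. The same is true for the cluster algebras of the categories $\mathscr{C}_\ell$ of type $\mathbb{A}$, and for those of the maximal unipotent subgroups of the special linear groups.
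\end{theorem}

The second theorem shows that denominators do not even separate cluster variables.

\begin{theorem}[Theorem \ref{thm variables} and Corollary \ref{cor HL}]
For every $j\geq 2$, the algebra $\mathbb{C}[\Gr(5,6j+5)]$ contains
\[
t_j=\frac{2}{3j-1}\binom{4j-3}{j-1}
\]
different cluster variables that have the same denominator in the rectangles seed. In type $\mathbb{A}_n$ with $n\geq 4$, arbitrarily many cluster variables of $\mathscr{A}$ have the same denominator in the Kirillov-Reshetikhin seed.
\end{theorem}

Here $t_2=2$, $t_3=9$, and $t_j^{1/j}$ tends to $256/27$. The idea is to place one Grassmannian cluster algebra inside another, in such a way that denominators depend only on the torus weight.

The third theorem extends the denominator formula of \cite{DS} in type $\mathbb{A}$ from snake modules to all untruncated simple modules, real or not.

\begin{theorem}[Theorem \ref{thm formula} and Corollary \ref{cor square free}]
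Let $L(m)$ be an untruncated simple module of type $\mathbb{A}_n$. The exponent of $z_{i,r}$ in its denominator is the least number of snakes needed to cover the factors of $m$ that lie in an explicit box $B_{i,r}$. In particular, the denominator is square free if and only if $L(m)$ is a snake module.
\end{theorem}

Thus the question of Duan and Schiffler has a positive answer in type $\mathbb{A}$. In type $\mathbb{B}_2$ the answer is negative, see Example \ref{ex B2}. The least number of snakes covering all factors of $m$ is the analogue of the \emph{width} of Gurevich \cite{Gur20} for $p$-adic general linear groups. Our formula is a local refinement of it.

Section \ref{sect prelim} collects the results that we use. We prove the denominator formula in Section \ref{sect formula}, construct cluster variables with equal denominators in Section \ref{sect variables}, and carry out the classification in Section \ref{sect Gr}. The last two sections do not depend on Section \ref{sect formula}.

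\section{Preliminaries}\label{sect prelim}

\subsection{Cluster algebras and denominator vectors}
All cluster algebras in this paper are defined by quivers. Fix an initial seed with mutable variables $z_v$. For a nonzero Laurent polynomial $f$ in the initial variables, let $-d_v(f)$ be the smallest exponent of $z_v$ in $f$, and put $\dv(f)=(d_v(f))_v$. Then $\dv(fg)=\dv(f)+\dv(g)$. By positivity \cite{LS15}, an exchange relation $xx'=M_1+M_2$ gives
\begin{equation}\label{recursion}
\dv(x)+\dv(x')=\max(\dv(M_1),\dv(M_2)),
\end{equation}
where the maximum is taken in each coordinate.

In Conjecture \ref{conj}, cluster monomials are monomials in the mutable variables of a cluster. Denominator vectors do not depend on the frozen vertices, by \eqref{recursion}, and neither does the cluster complex \cite{CKLP13}. We also need two results of Cao and Li \cite{CL20}.
\begin{itemize}
\item[(CL1)] Let $x\neq z_v$ be a cluster variable. Then $d_v(x)=0$ if some cluster contains both $x$ and $z_v$, and $d_v(x)>0$ otherwise.
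\item[(CL2)] The seeds that contain a given set of cluster variables form a connected subgraph of the exchange graph.
\end{itemize}

\begin{lemma}\label{lem subquiver}
Let $Q'$ be a full subquiver of $Q$. Cluster monomials of $\mathscr{A}(Q')$ lift injectively to cluster monomials of $\mathscr{A}(Q)$, and cluster variables lift to cluster variables. The denominator vector of a lift is the original vector extended by zero. In particular, if Conjecture \ref{conj} fails for some seed of $\mathscr{A}(Q')$, then it fails for some seed of $\mathscr{A}(Q)$.
\end{lemma}
\begin{proof}
Apply the same mutations to $Q'$ and $Q$. This amounts to freezing the vertices outside $Q'$, so it changes neither the cluster complex of $Q'$ nor the coordinates $d_v$ with $v\in Q'$. For $v\notin Q'$, the lifted variables lie in a cluster with $z_v$, so $d_v=0$ by (CL1). For the last statement, first mutate $Q$ at vertices of $Q'$ to reach the seed in question.
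\end{proof}

\subsection{Quantum affine algebras}
Except in Example \ref{ex B2}, $\mathfrak{g}$ is of type $\mathbb{A}_n$. Put $I=\{1,\ldots,n\}$, $N=n+1$ and $G_0=\{(i,r)\in I\times\mathbb{Z}: i-r \text{ even}\}$. The quiver $G^-$ has vertex set $G_0^-=\{(i,r)\in G_0:r\leq 0\}$ and arrows
\[
(i,r)\to(i,r+2),\qquad (i,r)\to(i\pm1,r-1).
\]
Let $\mathscr{A}$ be its cluster algebra, with initial variables $z_{i,r}$. The category $\mathscr{C}^-$ consists of the modules whose composition factors $L(m)$ have $m$ a monomial in the $Y_{i,r}$, $(i,r)\in G_0^-$. The truncated $q$-character is obtained by deleting all monomials that involve other variables. Under the substitution
\[
Y_{i,r}=z_{i,r}/z_{i,r+2}\qquad (z_{i,r}=1\text{ for }r>0),
\]
it identifies the Grothendieck ring of $\mathscr{C}^-$ with $\mathscr{A}$ \cite{HL16}. We write $d_{i,r}(M)=d_{i,r}(\chi_q^-(M))$.

If $u_{i,r}(\gamma)$ denotes the exponent of $Y_{i,r}$ in a Laurent monomial $\gamma$, then
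\begin{equation}\label{d monomial}
d_{i,r}(\gamma)=u_{i,r-2}(\gamma)-u_{i,r}(\gamma).
\end{equation}
Thus $d_{i,r}(M)$ is the maximum of \eqref{d monomial} over the monomials of $\chi_q^-(M)$.

For $i-t$ odd, put $A_{i,t}=Y_{i,t-1}Y_{i,t+1}Y_{i-1,t}^{-1}Y_{i+1,t}^{-1}$, where $Y_{0,t}=Y_{N,t}=1$. These monomials are multiplicatively independent. Write $m'\leq m$ if $m/m'$ is a product of $A_{i,t}$'s. For dominant monomials $m_1,\ldots,m_p$, the module $L(m_1\cdots m_p)$ occurs once in $L(m_1)\otimes\cdots\otimes L(m_p)$. Every other composition factor $L(m')$ satisfies $m'<m_1\cdots m_p$ \cite{FM01}.

\subsection{Paths and snake modules}
For $(j,s)\in G_0$, let $\mathscr{P}_{j,s}$ be the set of integer sequences $p=(y_0,\ldots,y_N)$ with $y_0=s+j$, $y_N=s+N-j$ and $|y_{i+1}-y_i|=1$. For $i\in I$, the point $(i,y_i)$ is an \emph{upper corner} if $y_{i\pm1}=y_i+1$, and a \emph{lower corner} if $y_{i\pm1}=y_i-1$. Let $\mathfrak{m}(p)$ be the product of $Y_{i,y_i}$ over the upper corners and of $Y_{i,y_i}^{-1}$ over the lower corners.

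Every path lies between the two extreme paths
\[
y_i^+=s+|i-j|,\qquad y_i^-=s+N-|N-i-j|.
\]
Their monomials are $Y_{j,s}$ and $\overline{Y}_{j,s}:=Y^{-1}_{N-j,s+N}$. Turning an upper corner $(i,y)$ into the lower corner $(i,y+2)$ multiplies $\mathfrak{m}(p)$ by $A_{i,y+1}^{-1}$. Hence
\begin{equation}\label{path monomial}
\mathfrak{m}(p)=Y_{j,s}\prod_{y_i^+<t<y_i}A_{i,t}^{-1}=\overline{Y}_{j,s}\prod_{y_i<t<y_i^-}A_{i,t},
\end{equation}
where both products run over the pairs $(i,t)$ with $i-t$ odd. We extend $Y\mapsto\overline{Y}$ multiplicatively. Then $\overline{A}_{i,t}=A^{-1}_{N-i,t+N}$.

Define a strict partial order on $G_0$ by
\[
(j,s)\prec(j',s')\iff s'-s\geq|j'-j|+2 .
\]
A \emph{snake} is a chain $(j_1,s_1)\prec\cdots\prec(j_T,s_T)$, and $L(\prod_aY_{j_a,s_a})$ is the corresponding \emph{snake module}.

\begin{theorem}[{\cite[Theorem 6.1]{MY12}}]\label{thm MY}
The $q$-character of a snake module is $\sum\prod_a\mathfrak{m}(p_a)$. The sum runs over the tuples of paths $p_a\in\mathscr{P}_{j_a,s_a}$ such that each coordinate of $p_a$ is strictly smaller than the same coordinate of $p_{a+1}$.
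\end{theorem}

Prime snake modules in $\mathscr{C}^-$ are cluster variables of $\mathscr{A}$ \cite{DLL19}.

\subsection{Grassmannians}\label{subsect Gr}
Let $2\leq k\leq l-2$. The homogeneous coordinate ring $\mathbb{C}[\Gr(k,l)]$ is generated by the Pl\"ucker coordinates $\Delta_J$, where $J$ is a $k$-subset of $[1,l]$. It is a cluster algebra whose frozen variables correspond to the cyclic intervals \cite{Sco06}. It is graded by $\wt(\Delta_J)=\sum_{j\in J}\varepsilon_j\in\mathbb{Z}^l$, and all exchange relations are homogeneous.

Two $k$-subsets $J,J'$ \emph{cross} if there are four cyclically ordered elements that lie alternately in $J\setminus J'$ and in $J'\setminus J$. Crossing Pl\"ucker coordinates never lie in a common cluster \cite{JKS16}. Every family of pairwise non-crossing $k$-subsets extends to such a family with $k(l-k)+1$ members, and the latter is a cluster together with the frozen variables \cite{Sco06,OPS15}.

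The \emph{rectangles seed} has mutable variables $z_{h,g}=\Delta_{R(h,g)}$, where
\[
R(h,g)=[1,k-h]\cup[k-h+g+1,k+g],\qquad 1\leq h<k,\quad 1\leq g<l-k.
\]
Its quiver $Q(k,l)$ has arrows $(h,g)\to(h+1,g)$, $(h,g)\to(h,g+1)$ and $(h+1,g+1)\to(h,g)$. For $k\leq N$ and an even integer $r_0\ll0$, the map
\begin{equation}\label{embedding}
(h,g)\mapsto(h,\,r_0+2g-h)
\end{equation}
identifies $Q(k,l)$ with a full subquiver of $G^-$.

\section{A denominator formula for simple modules}\label{sect formula}

In this section we compute the denominators of all untruncated simple modules of type $\mathbb{A}_n$, and deduce which of them are square free.

\subsection{Slices}
A \emph{slice} is a map $\xi\colon I\to\mathbb{Z}$ such that $(j,\xi_j)\in G_0$ and $|\xi_{j+1}-\xi_j|=1$. Given a slice and a dominant monomial $m$, write $m=m_-m_0m_+$, where the three factors collect the $Y_{j,s}$ with $s<\xi_j$, $s=\xi_j$ and $s>\xi_j$, respectively. The next lemma is in the spirit of the truncation arguments of \cite{Her10}.

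\begin{lemma}\label{lem slice}
Choose a path in $\mathscr{P}_{j,s}$ for each factor $Y_{j,s}$ of $m_0$, counted with multiplicity, and let $\gamma_0$ be the product of their monomials. Then $\gamma=m_-\gamma_0\overline{m}_+$ occurs in $\chi_q(L(m))$.
\end{lemma}
\begin{proof}
Let $M(m)$ be the tensor product of the modules $L(Y_{j,s})$ over all factors of $m$. By Theorem \ref{thm MY}, $\gamma$ occurs in $\chi_q(M(m))$. Suppose that it does not occur in $\chi_q(L(m))$. Then it occurs in $\chi_q(L(m'))$, and hence in $\chi_q(M(m'))$, for some dominant monomial
\[
m'=m\prod A_{i,t}^{-a_{i,t}},\qquad a_{i,t}\geq0\text{ not all zero}.
\]
By \eqref{path monomial}, $\overline{m'}\leq\gamma\leq m'$. Fix $(i,t)$ with $a_{i,t}>0$.

Since $\gamma\leq m'$, the monomial $A_{i,t}$ occurs in $m/\gamma$. It must come from a factor $Y_{j,s}$ of $m_0m_+$. By \eqref{path monomial},
\[
t>s+|i-j|\geq\xi_j+|i-j|\geq\xi_i.
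\]
On the other hand, $\overline{m'}=\overline{m}\prod A_{N-i,t+N}^{a_{i,t}}$ and $\overline{m'}\leq\gamma$, so $A_{N-i,t+N}$ occurs in $\gamma/\overline{m}$. It must come from a factor $Y_{j,s}$ of $m_-m_0$. Then \eqref{path monomial} gives $t+N<s+N-|i-j|$, so $t<\xi_j-|i-j|\leq\xi_i$. This is a contradiction.
\end{proof}

Taking a slice with $m=m_+$, we see that $\overline{m}$ occurs in $\chi_q(L(m))$. All corners of a path in $\mathscr{P}_{j,s}$ have height at most $s+N$. Therefore $L(m)$ is untruncated if and only if $s+N\leq0$ for every factor $Y_{j,s}$ of $m$.

\subsection{The formula}
For $(i,r)\in G_0^-$, define the \emph{box}
\[
B_{i,r}=\{(j,s)\in G_0:\ r-N+|N-i-j|\leq s\leq r-2-|i-j|\}.
\]
Both bounds are slices as functions of $j$. We regard the factors of $m$ as a multiset of points of $G_0$, in which two copies of a point are incomparable. The \emph{width} of such a multiset is the largest size of an antichain. By Dilworth's theorem, it is also the least number of snakes into which the multiset can be partitioned.

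\begin{theorem}\label{thm formula}
Let $L(m)$ be an untruncated simple module of type $\mathbb{A}_n$. Then $d_{i,r}(L(m))$ is the width of the multiset of factors of $m$ in $B_{i,r}$. Equivalently,
\begin{equation}\label{formula}
d_{i,r}(L(m))=\max_{\xi}\ \sum_{j\in I}u_{j,\xi_j}(m),
\end{equation}
where $\xi$ runs over the slices contained in $B_{i,r}$.
\end{theorem}
\begin{proof}
Let $w$ be the width in question. Two points $(j,s),(j',s')$ of $G_0$ are incomparable exactly when $|s-s'|\leq|j-j'|$. So the points of a slice form an antichain. Conversely, an antichain $S$ in $B_{i,r}$ lies on the slice
\[
\xi_j=\min\Big(r-2-|i-j|,\ \min_{(j',s')\in S}(s'+|j-j'|)\Big),
\]
which is contained in $B_{i,r}$. Hence $w$ equals the right hand side of \eqref{formula}.

Next let $p=(y_0,\ldots,y_N)\in\mathscr{P}_{j,s}$. By \eqref{d monomial}, we have $d_{i,r}(\mathfrak{m}(p))\leq1$. Equality holds exactly when $p$ has an upper corner at $(i,r-2)$ or a lower corner at $(i,r)$, that is, when
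\begin{equation}\label{around}
y_{i-1}=y_{i+1}=r-1.
\end{equation}
If such a path exists, then both choices $y_i=r-2$ and $y_i=r$ give paths, so $y_i^+\leq r-2$ and $y_i^-\geq r$. Conversely, if these inequalities hold, then the path $y_c=\max(y_c^+,\min(y_c^-,r-2+|c-i|))$ satisfies \eqref{around}. The two inequalities say precisely that $(j,s)\in B_{i,r}$.

For the upper bound, partition the factors of $m$ in $B_{i,r}$ into $w$ snakes. Then $L(m)$ is a composition factor of the tensor product of the $w$ snake modules and of the modules $L(Y_{j,s})$ for the remaining factors. The latter have $d_{i,r}\leq0$. Each snake module has $d_{i,r}\leq1$, because at most one path of a tuple in Theorem \ref{thm MY} satisfies \eqref{around}; this observation is from \cite{DS}. Thus $d_{i,r}(L(m))\leq w$.

For the lower bound, take a slice $\xi$ that attains the maximum in \eqref{formula}. Choose a path satisfying \eqref{around} for each of the $w$ factors of $m_0$, so that $d_{i,r}(\gamma_0)=w$. Since $\xi_i\leq r-2$, the variable $Y_{i,r}$ does not divide $m_-$, and so $d_{i,r}(m_-)\geq0$. Since $\xi_{N-i}\geq r-N$, the variable $Y_{N-i,r-2-N}$ does not divide $m_+$. Hence $u_{i,r-2}(\overline{m}_+)=0$ and $d_{i,r}(\overline{m}_+)\geq0$. Now Lemma \ref{lem slice} gives $d_{i,r}(L(m))\geq w$.
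\end{proof}

\begin{example}
In type $\mathbb{A}_2$ each box is a single slice, and
\[
d_{1,r}=u_{1,r-2}+u_{2,r-3},\qquad d_{2,r}=u_{2,r-2}+u_{1,r-3}.
\]
This system is unitriangular. So an untruncated simple module of type $\mathbb{A}_2$ is determined by its denominator.
\end{example}

\begin{example}
In type $\mathbb{A}_3$ we have
\[
d_{1,r}=u_{1,r-2}+u_{2,r-3}+u_{3,r-4},\qquad d_{2,r}=u_{1,r-3}+u_{3,r-3}+\max(u_{2,r-2},u_{2,r-4}),
\]
and $d_{3,r}$ is symmetric to $d_{1,r}$. For $m=Y_{1,-7}Y_{2,-4}Y_{3,-7}$ we get $d_{2,-4}=2$, as was found in \cite{DS}. The two monomials
\[
Y_{2,-12}Y_{1,-9}Y_{3,-9}Y_{1,-7}Y_{3,-7}Y_{2,-4}\qquad\text{and}\qquad Y_{2,-12}Y_{2,-10}Y_{2,-8}^2Y_{2,-6}Y_{2,-4}
\]
give simple modules with the same denominator.
\end{example}

\subsection{Square free denominators}

\begin{corollary}\label{cor square free}
Let $L(m)$ be an untruncated simple module of type $\mathbb{A}_n$. The largest exponent in its denominator is the width of the multiset of all factors of $m$. In particular, the denominator is square free if and only if $L(m)$ is a snake module. The untruncated cluster variables of $\mathscr{A}$ with square free denominator are exactly the untruncated prime snake modules.
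\end{corollary}
\begin{proof}
For the first two statements, it suffices to show that every nonempty antichain of factors of $m$ lies in one box. Represent $(j,s)$ by the interval $[a,b]$ with $a=(s-j)/2$ and $b=(s+j)/2$. Then $[a,b]\prec[a',b']$ means $a<a'$ and $b<b'$. So an antichain is a family of nested intervals. For $(i,r)=(y-x,\,x+y)$, the box $B_{i,r}$ consists of the intervals with
\[
y-N\leq a<x\leq b<y.
\]
Let $[a_0,b_0]$ be the largest interval of the antichain and $[a_1,b_1]$ the smallest. Put $x=b_1$ and $y=a_0+N$. Then $y-x\in I$, and $x+y\leq a_0+b_0+N\leq0$ because $L(m)$ is untruncated. Thus $(y-x,x+y)\in G_0^-$, and its box contains the antichain.

The last statement follows because cluster variables are prime simple modules, and prime snake modules are cluster variables.
\end{proof}

The corollary does not extend to type $\mathbb{B}$.

\begin{example}\label{ex B2}
Let $\mathfrak{g}$ be of type $\mathbb{B}_2$, with the notation of \cite{HL16,DS}. Thus $Y_{1,r}=z_{1,r}/z_{1,r+4}$ and $Y_{2,r}=z_{2,r}/z_{2,r+2}$. The module $V_r=L(Y_{1,r})$ has $q$-character
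\[
Y_{1,r}+Y_{1,r+4}^{-1}Y_{2,r+1}Y_{2,r+3}+Y_{2,r+1}Y_{2,r+5}^{-1}+Y_{1,r+2}Y_{2,r+3}^{-1}Y_{2,r+5}^{-1}+Y_{1,r+6}^{-1}.
\]
For $r\leq-7$, its denominator is $z_{1,r+4}z_{2,r+3}z_{2,r+5}z_{1,r+6}$.

Let $m=Y_{1,-13}Y_{1,-7}$. This is not a snake, since for the node $1$ the spectral difference in a snake is divisible by $4$. The modules $V_{-13}$ and $V_{-7}$ are dual to each other. The only dominant monomials in the product of their $q$-characters are $m$ and $1$, each with coefficient one. Hence
\[
\chi_q(L(m))=\chi_q(V_{-13})\chi_q(V_{-7})-1.
\]
So $L(m)$ is untruncated, and its denominator vector is the indicator function of the full subquiver
\[
(1,-9)\leftarrow(2,-8)\leftarrow(2,-10)\leftarrow(1,-7)\rightarrow(1,-3)\leftarrow(2,-2)\leftarrow(2,-4)\leftarrow(1,-1)
\]
of $G^-$. This subquiver has type $\mathbb{A}_8$, so it supports a cluster variable $x$ with the same denominator vector. The $F$-polynomial of $x$ is the generating function of the vertex sets that are closed under successors.

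Put $\widehat{y}_{1,r}=A_{1,r-2}^{-1}$ and $\widehat{y}_{2,r}=A_{2,r-1}^{-1}$. In these variables, $\chi_q(L(m))/m$ is the same generating function. Indeed, the two fundamental modules give the closed sets of the two halves of the subquiver, and the deleted term is the only union that violates the middle arrow. Thus $x$ and $\chi_q(L(m))$ differ by a monomial factor, and this factor is $1$ because their denominator vectors agree. Therefore $L(m)$ is an untruncated cluster variable with square free denominator, and it is not a snake module.
\end{example}

\section{Cluster variables with the same denominator}\label{sect variables}

In this section, all denominators in $\mathbb{C}[\Gr(k,l)]$ are taken with respect to the rectangles seed.

\subsection{Denominators of Pl\"ucker coordinates}

\begin{lemma}\label{lem Plucker}
Let $J\neq R(h,g)$ be a $k$-subset of $[1,l]$, and put $s=k-h$. Then $d_{h,g}(\Delta_J)=1$ if
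\begin{equation}\label{cross}
[1,s]\not\subset J,\quad [s+1,s+g]\cap J\neq\varnothing,\quad [s+g+1,k+g]\not\subset J,\quad [k+g+1,l]\cap J\neq\varnothing,
\end{equation}
and $d_{h,g}(\Delta_J)=0$ otherwise.
\end{lemma}
\begin{proof}
The conditions \eqref{cross} say that $J$ crosses $R(h,g)$. By (CL1) and Section \ref{subsect Gr}, it remains to prove that $d_{h,g}(\Delta_J)\leq1$. We use the standard path parametrization of a matrix, see for instance \cite{Cas14}.

Set $\Delta_{[1,k]}=1$. The Pl\"ucker coordinates become the minors of a generic $k\times(l-k)$ matrix $X$. For $1\leq h\leq k$ and $1\leq g\leq l-k$, the variable $z_{h,g}$ becomes the largest minor on consecutive rows and columns with lower right corner $(h,g)$. Those with $h=k$ or $g=l-k$ are frozen. Put $t_{h,g}=z_{h,g}/z_{h-1,g-1}$, where $z_{h,g}=1$ if $hg=0$.

Consider paths in the $k\times(l-k)$ grid that enter row $i$ from the left, move right or up, and leave through the top of column $j$. The weight of a path has a factor $t_{h,g}$ for each turn from right to up at $(h,g)$, and a factor $t_{h,g}^{-1}$ for each turn from up to right. This is a product of edge weights. So by Lindstr\"om's lemma, the minors of the path matrix are sums over families of vertex-disjoint paths. For the largest solid minor with corner $(h,g)$ there is just one family, of weight $t_{h,g}t_{h-1,g-1}\cdots=z_{h,g}$. These minors determine a generic matrix, so the path matrix is $X$.

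A factor $z_{h,g}^{-1}$ can only come from a turn from right to up at $(h+1,g+1)$, or from a turn from up to right at $(h,g)$. In both cases the path arrives from the vertex $(h+1,g)$. At most one such turn occurs in a vertex-disjoint family, so $d_{h,g}(\Delta_J)\leq1$.
\end{proof}

\subsection{An embedding of Grassmannians}
Let $k\geq4$, $e\geq k$ and $l=k+2e$. For a $(k-2)$-subset $J$ of $[1,e]$, put
\[
\widetilde{J}=\{k\}\cup\{k+2j-1:j\in J\}\cup\{l\}.
\]
If $v_1,\ldots,v_l$ are the columns of a $k\times l$ matrix, then the $\Delta_{\widetilde{J}}$ are, up to a common factor, the Pl\"ucker coordinates of the vectors $v_{k+2j-1}$ modulo $v_k$ and $v_l$. Hence there is a ring homomorphism
\[
\varphi\colon\mathbb{C}[\Gr(k-2,e)]\to\mathbb{C}[\Gr(k,l)],\qquad\varphi(\Delta_J)=\Delta_{\widetilde{J}}.
\]
It is injective, since these $e$ vectors can be arbitrary.

\begin{lemma}\label{lem embedding}
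The map $\varphi$ sends each cluster of $\mathbb{C}[\Gr(k-2,e)]$, together with its frozen variables, into the set of mutable variables of a cluster of $\mathbb{C}[\Gr(k,l)]$. It sends exchange relations to exchange relations.
\end{lemma}
\begin{proof}
The map $J\mapsto\widetilde{J}$ preserves the non-crossing property, and $\widetilde{J}$ is never a cyclic interval. So the first statement holds for a cluster of Pl\"ucker coordinates.

Suppose that it holds for a cluster $\mathbf{x}$, say $\varphi(\mathbf{x})\subset\mathbf{y}$, where frozen variables are included in both. Let $xx'=M_1+M_2$ be an exchange relation of $\mathbf{x}$. Let $yy'=N_1+N_2$ be the exchange relation of $\mathbf{y}$ at $y=\varphi(x)$. Then
\[
\varphi(x')=y'\,\frac{\varphi(M_1)+\varphi(M_2)}{N_1+N_2}.
\]
This element is a Laurent polynomial in the mutated cluster $\mu_y(\mathbf{y})$. So $N_1+N_2$ divides $\varphi(M_1)+\varphi(M_2)$ in the Laurent polynomial ring on $\mathbf{y}\setminus\{y\}$.

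The greatest common divisor of the entries of a column of an extended exchange matrix is invariant under mutation, and it equals $1$ in a rectangles seed. So the exponent vectors of $\varphi(M_1)/\varphi(M_2)$ and of $N_1/N_2$ are primitive, and both binomials are irreducible. Each is a sum of two coprime monomials with coefficient one, so they are equal. Thus $\varphi(x')=y'$, and the lemma follows by induction.
\end{proof}

The point of this particular embedding is that denominators become linear.

\begin{proposition}\label{prop linear}
Let $x$ be a cluster variable or a frozen variable of $\mathbb{C}[\Gr(k-2,e)]$. Let $\wt(x)=(w_1,\ldots,w_e)$, and let $D=(w_1+\cdots+w_e)/(k-2)$ be the degree of $x$. Then
\[
d_{h,g}(\varphi(x))=\begin{cases}
0&\text{if }g<h,\\
D-w_j&\text{if }(h,g)=(1,2j-1)\text{ with }1\leq j\leq e,\\
D&\text{otherwise}.
\end{cases}
\]
In particular, $\dv(\varphi(x))$ depends only on the weight of $x$.
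\end{proposition}
\begin{proof}
First let $x=\Delta_J$. Since $1\notin\widetilde{J}$ and $l\in\widetilde{J}$, the set $\widetilde{J}$ is not a rectangle, and the first and last conditions in \eqref{cross} hold. The least element of $\widetilde{J}$ is $k$, and $s+1\leq k$. So the second condition holds if and only if $s+g\geq k$, that is, $g\geq h$.

In that case $[s+g+1,k+g]$ is an interval with $h$ elements inside $[k+1,l-1]$. No two elements of $\widetilde{J}$ in $[k+1,l-1]$ are consecutive. So the third condition fails only if $h=1$ and $g=2j-1$ with $j\in J$. By Lemma \ref{lem Plucker}, the formula holds for all Pl\"ucker coordinates.

The right hand side is a linear function $\lambda(\wt(x))$. Suppose that the formula holds for all variables of a seed, and let $xx'=M_1+M_2$ be one of its exchange relations. Since the relation is homogeneous,
\[
\dv(\varphi(M_1))=\dv(\varphi(M_2))=\lambda(\wt(x)+\wt(x')).
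\]
By Lemma \ref{lem embedding} and \eqref{recursion}, we obtain $\dv(\varphi(x'))=\lambda(\wt(x'))$. The proposition follows by induction from a seed of Pl\"ucker coordinates.
\end{proof}

\begin{example}\label{ex 412}
Let $k=e=4$. The monomials $\Delta_{12}\Delta_{34}$ and $\Delta_{14}\Delta_{23}$ have the same weight. Their images
\[
\Delta_{\{4,5,7,12\}}\Delta_{\{4,9,11,12\}}\qquad\text{and}\qquad\Delta_{\{4,5,11,12\}}\Delta_{\{4,7,9,12\}}
\]
are different cluster monomials of $\mathbb{C}[\Gr(4,12)]$ with the same denominator.
\end{example}

\begin{example}\label{ex 517}
Let $k=5$ and $e=6$. By \cite{Sco06}, the elements
\[
X=\Delta_{134}\Delta_{256}-\Delta_{156}\Delta_{234},\qquad Y=\Delta_{145}\Delta_{236}-\Delta_{123}\Delta_{456}
\]
are two different cluster variables of $\mathbb{C}[\Gr(3,6)]$. Both have weight $(1,\ldots,1)$. So $\varphi(X)$ and $\varphi(Y)$ are different cluster variables of $\mathbb{C}[\Gr(5,17)]$ with the same denominator vector
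\[
(d_{h,g})=\left(\begin{array}{ccccccccccc}
1&2&1&2&1&2&1&2&1&2&1\\
0&2&2&2&2&2&2&2&2&2&2\\
0&0&2&2&2&2&2&2&2&2&2\\
0&0&0&2&2&2&2&2&2&2&2
\end{array}\right).
\]
\end{example}

\subsection{Many cluster variables}

\begin{theorem}\label{thm variables}
Let $j\geq2$, $k\geq5$ and $l-k\geq6j$. Then $\mathbb{C}[\Gr(k,l)]$ contains $t_j=\frac{2}{3j-1}\binom{4j-3}{j-1}$ different cluster variables with the same denominator in the rectangles seed.
\end{theorem}
\begin{proof}
By Lemma \ref{lem subquiver}, we may assume that $k=5$ and $l=6j+5$, so that $e=3j$. By Lemma \ref{lem embedding} and Proposition \ref{prop linear}, it suffices to find $t_j$ cluster variables of weight $(1,\ldots,1)$ in $\mathbb{C}[\Gr(3,3j)]$.

Consider bipartite trees embedded in a disc, whose leaves are the boundary points $1,\ldots,3j$, all black, and whose other vertices are trivalent. Each such tree defines an $SL_3$-invariant of $3j$ vectors of weight $(1,\ldots,1)$. Fomin and Pylyavskyy \cite[Section 8]{FP16} proved that the invariant of a planar tree is a cluster variable or a frozen variable. Here it has degree $j\geq2$, so it is not frozen. Different trees are different non-elliptic webs, so their invariants are linearly independent \cite{Kup96}.

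It remains to count the trees. The leaf $1$ is joined to a white vertex with two further edges. Each further edge at a white vertex ends either in a leaf or in an internal black vertex. An internal black vertex has two white children, and hence four further edges below them. So our trees correspond to ordered pairs of plane quaternary trees with $j-1$ nodes in total. The number of such pairs is the Fuss-Catalan number $t_j$.
\end{proof}

\begin{corollary}\label{cor HL}
Let $\mathfrak{g}$ be of type $\mathbb{A}_n$, and take denominators in $\mathscr{A}$ with respect to the Kirillov-Reshetikhin seed.
\begin{itemize}
\item[(1)] If $n\geq3$, there are two different cluster monomials with the same denominator.
\item[(2)] If $n\geq4$, there are arbitrarily large sets of cluster variables with the same denominator. These are pairwise non-isomorphic real prime modules.
\end{itemize}
\end{corollary}
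\begin{proof}
Apply Lemma \ref{lem subquiver} and the embedding \eqref{embedding} to Example \ref{ex 412} and to Theorem \ref{thm variables}.
\end{proof}

\section{The denominator conjecture for Grassmannians}\label{sect Gr}

There are two minimal Grassmannians of infinite type, up to duality, namely $\Gr(4,8)$ and $\Gr(3,9)$. We give a counterexample for each of them.

\begin{proposition}\label{prop 48}
Conjecture \ref{conj} fails for $\mathbb{C}[\Gr(4,8)]$.
\end{proposition}
\begin{proof}
The quiver $Q(4,8)$ is mutation equivalent to the $3\times3$ grid in which each small square is an oriented cycle \cite{Sco06,Kel13}. Take this grid as the initial seed, and write denominator vectors as $3\times3$ matrices. Call the corners and the center \emph{even}, and the other four vertices \emph{odd}.

Mutating at all vertices of one parity reverses the quiver. In each exchange relation, one monomial is the product of the horizontal neighbors and the other is the product of the vertical neighbors. Hence \eqref{recursion} is invariant under the symmetries of the square.

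Mutate at the even, odd, even and odd vertices, in this order. In the first round, each new variable has as denominator vector the unit vector of its vertex. In the next three rounds, \eqref{recursion} gives
\[
\underset{\text{round 2, top}}{\begin{pmatrix}1&1&1\\0&1&0\\0&0&0\end{pmatrix}},\qquad
\underset{\text{round 3, top left}}{\begin{pmatrix}0&1&1\\1&1&0\\1&0&0\end{pmatrix}},\qquad
\underset{\text{round 3, center}}{\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}},\qquad
\underset{\text{round 4, top}}{\begin{pmatrix}0&1&0\\1&1&1\\1&1&1\end{pmatrix}}.
\]
The other vectors are obtained by symmetry. In the last cluster we therefore have
\[
\dv(x_{\rm top}\,x_{\rm bottom})=\begin{pmatrix}1&2&1\\2&2&2\\1&2&1\end{pmatrix}=\dv(x_{\rm left}\,x_{\rm right}).\qedhere
\]
\end{proof}

Let $T$ be the full subquiver of $Q(6,12)$ on the ten vertices $(h,g)$ with $h<g$. It is the standard quiver of a maximal unipotent subgroup of $SL_6$. The quivers $T$ and $Q(3,9)$ are mutation equivalent, both being of type $\mathbb{E}_8^{(1,1)}$, see \cite[Section 12]{FST08}.

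\begin{proposition}\label{prop 39}
Conjecture \ref{conj} fails for the seed $T$, and hence for $\mathbb{C}[\Gr(3,9)]$.
\end{proposition}
\begin{proof}
We work in $\mathbb{C}[\Gr(6,12)]$. Label the vertex $(h,g)$ of $T$ by the interval $H=[g-h+1,g]$. The labels are the ten nonempty intervals in $[2,5]$. For each such interval $K$, put
\[
J_K=[1,|K|]\cup\big([7,12]\setminus(6+K)\big).
\]
These sets contain $12$, so they differ from all the rectangles. They are not cyclic intervals.

The sets $J_K$ are pairwise non-crossing. Indeed, let $|K|\leq|K'|$. Then $J_K\setminus J_{K'}=6+(K'\setminus K)$, while $J_{K'}\setminus J_K$ is contained in $[1,6]\cup(6+(K\setminus K'))$. As $K'$ is at least as long as $K$, no element of $K\setminus K'$ lies between two elements of $K'\setminus K$.

Next, $J_K$ does not cross $R(h,g)$ when $g\leq h$. In that case $[s+1,s+g]\subset[1,6]$, so the first two conditions in \eqref{cross} would require both $|K|<s$ and $|K|>s$.

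Thus the ten $\Delta_{J_K}$ form a cluster together with the fifteen mutable rectangles outside $T$. By (CL2), this cluster is obtained from the rectangles seed by mutations in $T$ only. So the $\Delta_{J_K}$ are the lifts of the variables of a cluster of $\mathscr{A}(T)$.

For a vertex $H$ of $T$, the second and fourth conditions in \eqref{cross} hold because $7,12\in J_K$. Lemma \ref{lem Plucker} now gives
\[
d_H(\Delta_{J_K})=\begin{cases}1&\text{if }H\cap K\neq\varnothing\text{ and }|H|+|K|\leq5,\\0&\text{otherwise}.\end{cases}
\]
Consider the product of the $\Delta_{J_K}$ over $K\in\{3,45,234\}$, and the product over $K\in\{4,23,345\}$. Both have the denominator vector
\[
\begin{array}{c|cccccccccc}
H&2&3&4&5&23&34&45&234&345&2345\\\hline
d_H&1&2&2&1&2&3&2&2&2&1
\end{array}
\]
and they are different monomials in one cluster.
\end{proof}

\begin{theorem}\label{thm classification}
The cluster algebra $\mathbb{C}[\Gr(k,l)]$ satisfies the denominator conjecture if and only if it is of finite type.
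\end{theorem}
\begin{proof}
Fu and Geng \cite{FG} proved the conjecture for every cluster algebra of finite type and every initial seed. Conversely, suppose that $\mathbb{C}[\Gr(k,l)]$ is of infinite type. By duality we may assume that $k\leq l-k$. By Scott's classification \cite{Sco06}, either $k\geq4$, or $k=3$ and $l\geq9$. So $Q(k,l)$ contains $Q(4,8)$ or $Q(3,9)$ as a full subquiver. The conjecture fails by Propositions \ref{prop 48} and \ref{prop 39} and Lemma \ref{lem subquiver}.
\end{proof}

\begin{corollary}\label{cor Lie}
\begin{itemize}
\item[(1)] The cluster algebra of the category $\mathscr{C}_\ell$ of type $\mathbb{A}_n$ satisfies the denominator conjecture if and only if it is of finite type.
\item[(2)] The cluster algebra of a maximal unipotent subgroup of $SL_N$ satisfies the denominator conjecture if and only if $N\leq5$.
\end{itemize}
\end{corollary}
\begin{proof}
The mutable part of the quiver of $\mathscr{C}_\ell$ is mutation equivalent to $Q(n+1,n+\ell+2)$ \cite[Section 13]{HL10}, so (1) follows from Theorem \ref{thm classification}. The algebra in (2) is of finite type for $N\leq5$, and its standard quiver contains $T$ as a full subquiver for $N\geq6$. So (2) follows from \cite{FG}, Proposition \ref{prop 39} and Lemma \ref{lem subquiver}.
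\end{proof}

We do not know whether two different cluster variables of $\mathbb{C}[\Gr(3,l)]$ or of $\mathbb{C}[\Gr(4,l)]$ can have the same denominator.

\end{document}
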